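\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Boundary gradient regularity for the $p$-Laplace system with nonzero Neumann data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maps $u:\Omega\subset\R^n\to\R^N$ solving
\[
\dv(|Du|^{p-2}Du)=0\ \text{ in }\Omega,\qquad |Du|^{p-2}\partial_\nu u=h\ \text{ on }\partial\Omega,
\]
where $h$ and the normal $\nu$ are Dini continuous. We show that
\begin{enumerate}[(a)]
\item $Du$ is bounded in $\Omega$, for all $n$, $N$ and $1<p<\infty$;
\item $Du$ is continuous up to the boundary, and H\"older continuous if $h$ and $\nu$ are, when $n=2$ or $p$ lies in an explicit interval. For $n=3$ the interval is $3-\sqrt3<p<4+2\sqrt2$.
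\end{enumerate}
Part (b) comes from a Liouville theorem in the half-space, proved with a weighted inequality for divergence free fields. We also enlarge, in every dimension $n\ge3$, the known range of boundary $C^{1,\alpha}$ regularity for general Dirichlet data. For $n=3$ its upper end moves from about $2.89$ to about $4.23$.
\end{abstract}

\noindent\textbf{Keywords:} $p$-Laplace system, Neumann problem, boundary regularity, Dini continuity, Liouville theorem.\smallskip

\noindent\textbf{MSC 2020:} Primary 35B65, 35J57, 35J92; Secondary 35B53.

\tableofcontents

\section{Introduction and main results}
Fix integers $n\ge2$, $N\ge1$, an exponent $1<p<\infty$ and a bounded domain $\Omega\subset\R^n$ with outer normal $\nu$. This article concerns the behaviour of $Du$ near $\partial\Omega$ when $u:\Omega\to\R^N$ solves
\begin{equation}\label{neumann}
\dv(|Du|^{p-2}Du)=0\ \text{ in }\Omega,\qquad |Du|^{p-2}\partial_\nu u=h\ \text{ on }\partial\Omega .
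\end{equation}
In the interior, $Du$ is H\"older continuous by the theorem of Uhlenbeck \cite{U} and its extensions by Tolksdorf \cite{T} and Acerbi-Fusco \cite{AF}. For $N=1$, Lieberman \cite{L} proved the same up to the boundary. For systems with \emph{zero} Dirichlet or Neumann data, Hamburger \cite{H} obtained boundary $C^{1,\alpha}$ regularity, and Cianchi-Maz'ya \cite{CM1} obtained global gradient bounds. Nonzero data do not disappear under the scaling that preserves the gradient, and they prevent the use of reflection. Whether $C^{1,\alpha}$ regularity holds for general Dirichlet or Neumann data is a long-standing question; see the introductions of \cite{S,GWZ}.

On the Dirichlet side, gradient bounds were proved by Foss \cite{F} and B\"ogelein \cite{B} in the degenerate range. Very recently Guan-Wang-Zhou \cite{GWZ} proved them for all $p>1$, and they obtained boundary $C^{1,\alpha}$ regularity when
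\begin{equation}\label{gwz}
n=2,\qquad\text{or}\qquad n\ge3\ \text{ and }\ \frac{2n-1}{n+1}(p-2)^2<1 .
\end{equation}
In the plane, conjugation turns Neumann data into Dirichlet data. For $n\ge3$ and $N\geq2$ we know of no corresponding results for \eqref{neumann} with general $h$.

Our first theorem places no restriction on $n$, $N$ or $p$. The terminology is explained in Section \ref{notations}.

\begin{theorem}\label{thm lip}
Let $\omega$ be a Dini modulus, let $\Omega$ be of class $C^{1,\omega}$ and let $h\in C^{0,\omega}(\partial\Omega;\R^N)$. Every weak solution $u$ of \eqref{neumann} satisfies
\[
\|Du\|_{L^\infty(\Omega)}\le c\,\|h\|_{C^{0,\omega}}^{1/(p-1)},\qquad c=c(n,N,p,\Omega,\omega).
\]
\end{theorem}

Our main result is the continuity of the gradient. Put $\vartheta_n:=\frac{(n-1)(n-2)}{n+1}$ and consider the condition
\begin{equation}\tag{N}\label{N}
n=2,\quad\text{or}\quad n\ge3\ \text{ and }\ -\frac{2}{\sqrt{2\vartheta_n+2}+1}<p-2<\frac{2}{\sqrt{2\vartheta_n+1}-1}.
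\end{equation}

\begin{theorem}\label{thm main}
In the setting of Theorem \ref{thm lip}, assume \eqref{N}. Then the following holds.
\begin{enumerate}[(a)]
\item $Du$ extends continuously to $\overline\Omega$.
\item If $\omega(r)=r^\beta$ with $0<\beta<1$, there is $\alpha=\alpha(n,N,p,\beta)>0$ such that
\[
\|Du\|_{C^{0,\alpha}(\overline\Omega)}\le c(n,N,p,\beta,\Omega)\,\|h\|_{C^{0,\beta}}^{1/(p-1)}.
\]
\end{enumerate}
\end{theorem}

A parallel argument improves \eqref{gwz}. The new condition is
\begin{equation}\tag{D}\label{D}
n\ge3\quad\text{and}\quad \frac{2n-1}{n+1}(p-2)^2<1+\frac{(p-1)^2}{n-1}.
\end{equation}

\begin{theorem}\label{thm dir}
Assume \eqref{D}. Let $\Omega$ be of class $C^{1,\beta}$ and let $g\in C^{1,\beta}(\partial\Omega;\R^N)$, $0<\beta<1$. Then the $p$-harmonic map with boundary values $g$ belongs to $C^{1,\alpha}(\overline\Omega;\R^N)$ for some $\alpha=\alpha(n,N,p,\beta)>0$.
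\end{theorem}

In low dimensions the intervals for $p$, rounded inwards, are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$n$&Dirichlet, \cite{GWZ}&Dirichlet, Theorem \ref{thm dir}&Neumann, Theorem \ref{thm main}\\\hline
3&$(1.11,\,2.89)$&$(1.11,\,4.23)$&$(1.27,\,6.82)$\\
4&$(1.16,\,2.84)$&$(1.16,\,3.47)$&$(1.36,\,4.36)$\\
5&$(1.19,\,2.81)$&$(1.19,\,3.21)$&$(1.43,\,3.61)$
\end{tabular}
\end{center}
In particular, the conformal exponent $p=n$ is covered for $n\le4$ in the Neumann problem and for $n=3$ in the Dirichlet problem. For $n\ge3$ we do not settle the continuity of $Du$ outside \eqref{N} and \eqref{D}, and the interval \eqref{N} shrinks like $n^{-1/2}$ as $n\to\infty$. These conditions are used only through the next theorem.

\begin{theorem}\label{thm liouville}
Let $U:\R^n_+\to\R^N$ be $p$-harmonic with $DU\in L^\infty(\R^n_+)$. Then $U$ is affine in each of the following cases.
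\begin{enumerate}[(i)]
\item \eqref{N} holds and $|DU|^{p-2}\partial_nU=b$ weakly on $\{x_n=0\}$, for some $b\in\R^N$.
\item \eqref{D} holds and $U(x',0)=Mx'$, for some $M\in\R^{N\times(n-1)}$.
\end{enumerate}
\end{theorem}

The proofs have two parts. The first reduces regularity to Theorem \ref{thm liouville} and follows the scheme of \cite{GWZ}. As the boundary condition is now nonlinear in the slope, we add the defect in this condition to the excess. Near a nonzero slope we linearize by the blow-up method of Evans \cite{E}. This makes the errors linear in $\omega$, so that they can be summed under a Dini condition, as in the interior estimates of Kuusi-Mingione \cite{KM} and Mallick-Sil \cite{MS}.

The second part, Theorem \ref{thm liouville}(i), is the principal new step. The map $U$ cannot be reflected, but the flux $|DU|^{p-2}DU-b\otimes e_n$ can, and it becomes a divergence free field on $\R^n$. We prove a weighted integral inequality for such fields which the flux violates pointwise unless it is constant. Unweighted estimates for the flux are due to Cianchi-Maz'ya \cite{CM2} and Balci-Cianchi-Diening-Maz'ya \cite{BCDM}, and our algebraic lemma is a variant of theirs. We expand divergence free fields in spherical harmonics in the spirit of Costin-Maz'ya \cite{CoM}. For part (ii) we use Koshelev's inequality \cite{K}, as \cite{GWZ} does. We add the trace refinement of Cordes \cite{C}, and a truncation which supplies the second derivatives that it requires.

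Sections \ref{notations} and \ref{prelim} contain notation and auxiliary facts. Theorem \ref{thm lip} is proved in Section \ref{bound}, Theorem \ref{thm liouville} in Section \ref{liouville}, and Theorems \ref{thm main} and \ref{thm dir} in Section \ref{continuity}.

\section{Notations}\label{notations}
\begin{itemize}
\item We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$ and $B_r^+=B_r(0)\cap\R^n_+$. Matrices carry the Frobenius norm and product. Unless otherwise stated, constants depend only on $n,N,p$.
\item For $\xi\in\R^{N\times n}$ and $t\ge0$,
\[
A(\xi):=|\xi|^{p-2}\xi,\qquad \Psi(t):=(1+t)^{p-2}t,\qquad \Phi(t):=t\Psi(t).
\]
A map is \emph{$p$-harmonic} if $\dv A(Du)=0$ weakly. A \emph{weak solution} of \eqref{neumann} is a map $u\in W^{1,p}(\Omega;\R^N)$ with $\int_\Omega A(Du):D\varphi=\int_{\partial\Omega}h\cdot\varphi$ for all $\varphi\in W^{1,p}(\Omega;\R^N)$.
\item A \emph{Dini modulus} is a concave increasing function $\omega$ with $\omega(0)=0$ and $\int_0^1\omega(t)\frac{dt}t<\infty$. We set
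\[
\|h\|_{C^{0,\omega}}:=\sup|h|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{\omega(|x-y|)}.
\]
The domain $\Omega$ is \emph{of class $C^{1,\omega}$} if, in a ball of fixed radius around each $x_0\in\partial\Omega$ and after a rigid motion taking $x_0$ to $0$, it is the set $\{x_n>\gamma(x')\}$. Here $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $\nabla\gamma$ has modulus of continuity $c(\Omega)\omega$.
\item For a nondecreasing function $\varpi\ge0$ on $[0,1]$, put $\cD(\varpi):=\varpi(1)+\int_0^1\varpi(t)\frac{dt}t$.
\item For a matrix field $Y$ with columns $Y_1,\dots,Y_n\in\R^N$, we write $\dv Y=\sum_i\partial_iY_i$ and
\[
\cT(Y):=\sum_{i,j}\partial_jY_i\cdot\partial_iY_j,\qquad \cC(Y):=\sum_{i<j}|\partial_jY_i-\partial_iY_j|^2 .
\]
\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Known results}
By \cite{U,T,AF} there is $\sigma\in(0,1)$ such that every $p$-harmonic map in a ball $B_r$ satisfies
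\begin{equation}\label{interior}
\sup_{B_{r/2}}|Du|+r^\sigma[Du]_{C^{0,\sigma}(B_{r/2})}\le c\Big(\fint_{B_r}|Du|^p\Big)^{1/p}.
\end{equation}
By Schauder theory, $u$ is then smooth on the open set $\{Du\ne0\}$. Letting $r\to\infty$ shows that Lipschitz $p$-harmonic maps on $\R^n$ are affine.

From \cite[Theorem 1.2 and Remark 1.5]{GWZ} we take the following.

\begin{theorem}\label{thm gwz}
Consider the statement: every Lipschitz $p$-harmonic map $\R^n_+\to\R^N$ with affine boundary values is affine.
\begin{enumerate}[(i)]
\item It is true for $n=2$ and all $p>1$.
\item If it is true for given $n,N,p$, then $p$-harmonic maps with $C^{1,\beta}$ Dirichlet data in $C^{1,\beta}$ domains are $C^{1,\alpha}$ up to the boundary, with $\alpha=\alpha(n,N,p,\beta)>0$.
\end{enumerate}
\end{theorem}

\subsection{The flattened problem}
Let $b\in\R^N$ and let $\varpi:[0,R]\to[0,\frac12]$ be nondecreasing. We write $v\in\cS_R(b,\varpi)$ if $v\in W^{1,p}(B_R^+;\R^N)$ and there are measurable $G:B_R^+\to\R^{n\times n}$ and $F:B_R^+\to\R^N$ with
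\[
|G(y)-I|\le\varpi(|y|),\qquad |F(y)-b|\le\varpi(|y|),
\]
such that
\begin{equation}\label{flat}
\int_{B_R^+}A(Dv\,G):(D\varphi\,G)=\int_{B_R^+}F\cdot\partial_n\varphi
\end{equation}
for all $\varphi\in W^{1,p}(B_R^+;\R^N)$ vanishing near $\partial B_R$. Thus $\cS_R(b,0)$ consists of the $p$-harmonic maps with $A(Dv)e_n=b$ weakly on the flat boundary.

Suppose $u$ solves \eqref{neumann} with $\|h\|_{C^{0,\omega}}\le1$, and let $x_0\in\partial\Omega$. Set $y=(x',x_n-\gamma(x'))$ and $v(y)=u(x)$. Then \eqref{flat} holds with
\[
G=I-e_n\otimes\nabla\gamma,\qquad F(y)=-h(y',\gamma(y'))\sqrt{1+|\nabla\gamma(y')|^2}.
\]
Hence, with $r_0$ and $c_\Omega$ independent of $x_0$,
\begin{equation}\label{flattened}
v\in\cS_{r_0}(-h(x_0),c_\Omega\omega).
\end{equation}

For $r\le R$ and $\Lambda>0$, the map $v_{r,\Lambda}(y):=v(ry)/(r\Lambda)$ satisfies
\begin{equation}\label{scaling}
v_{r,\Lambda}\in\cS_1\big(\Lambda^{1-p}b,\ \max\{1,\Lambda^{1-p}\}\varpi(r\,\cdot)\big),
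\end{equation}
provided the last function is at most $\frac12$. We measure $v$ by the quantities
\[
\lambda(r):=\Big(\fint_{B_r^+}|Dv|^p\Big)^{1/p},\qquad
E(Q,r):=\Big(\fint_{B_r^+}\Phi(|Dv-Q|)\Big)^{1/2}+|A(Q)e_n-b| .
\]

Tangential derivatives of test functions integrate to zero. So, for any constant matrix $P$, \eqref{flat} can be rewritten as
\begin{equation}\label{rewritten}
\int\big(A(Dv)-A(P)\big):D\varphi=\int\big(\mathcal R+(b-A(P)e_n)\otimes e_n\big):D\varphi,
\end{equation}
where $|\mathcal R|\le c\,\varpi(R)(1+|Dv|^{p-1})$. Taking $P=0$ and a fixed cut-off function times $b$ as $\varphi$ gives
\begin{equation}\label{b bound}
|b|\le c\big(1+\lambda(R)^{p-1}\big).
\end{equation}

\subsection{Compactness and a Caccioppoli inequality}
\begin{lemma}\label{compactness}
Let $v_j\in\cS_R(b_j,\varpi_j)$, where $b_j\to b$, $\varpi_j(R)\to0$ and $Dv_j$ is bounded in $L^p$. Then there is $v\in\cS_R(b,0)$ such that, along a subsequence, $Dv_j\to Dv$ in $L^p(B_r^+)$ for each $r<R$.
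\end{lemma}
\begin{proof}
After subtracting constants, we may assume $v_j\to v$ weakly in $W^{1,p}$ and strongly in $L^p$. Test \eqref{rewritten}, for $P=0$, with $\eta(v_j-v)$, where $0\le\eta\in C_c^\infty(B_R)$. This gives $\int\eta\,(A(Dv_j)-A(Dv)):(Dv_j-Dv)\to0$. The monotonicity of $A$ yields strong convergence, and we can pass to the limit in the equation.
\end{proof}

\begin{lemma}\label{caccioppoli}
Let $v\in\cS_1(b,\varpi)$ and $\frac14\le|P|\le4$. If $\kappa:=\varpi(1)+|A(P)e_n-b|$ is small enough, depending on $n,N,p$, then for all $r\le\frac12$ and $a\in\R^N$,
\[
\fint_{B_r^+}\Phi(|Dv-P|)\le c\fint_{B_{2r}^+}\Phi\Big(\frac{|v-a-Py|}r\Big)+c\kappa^2 .
\]
\end{lemma}
\begin{proof}
Put $w=v-a-Py$, $t=|Dw|$ and $m=\max\{2,p\}$. We have
\[
(A(Dv)-A(P)):Dw\ge c^{-1}\Phi(t),\qquad |A(Dv)-A(P)|\le c\Psi(t),
\]
and the field on the right of \eqref{rewritten} is bounded by $c\kappa(1+\Psi(t))$. Testing with $\eta^mw$, for a standard cut-off $\eta$, we find
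\[
\int\eta^m\Phi(t)\le c\int\eta^{m-1}\big(\Psi(t)+\kappa\big)\frac{|w|}r+c\kappa\int\eta^m\big(t+\Phi(t)\big),
\]
with integrals over $B_{2r}^+$. The claim follows from the Young inequalities $\Psi(t)t'\le\varepsilon\Phi(t)+c_\varepsilon\Phi(t')$ and $\kappa t'\le\varepsilon\Phi(t')+c_\varepsilon\kappa^2$, together with $\eta^m\Phi(t'/\eta)\le\Phi(t')$.
\end{proof}

\section{Boundedness of the gradient}\label{bound}
\subsection{Linearization near a nonzero slope}
\begin{lemma}\label{decay}
There are $\tau\in(0,\frac14)$, $\varepsilon_0\in(0,1)$ and $c_0\ge1$ with the following property. Let $v\in\cS_1(b,\varpi)$, $\frac12\le|Q|\le2$ and $0<e\le\varepsilon_0$. If $E(Q,1)\le e$ and $\varpi(1)\le\varepsilon_0e$, then some matrix $Q'$ satisfies
\[
|Q'-Q|\le c_0e,\qquad E(Q',\tau)\le e/2 .
\]
\end{lemma}
\begin{proof}
The constants $c_0$ and $\tau$ are specified below. If no $\varepsilon_0$ works, there are counterexamples $v_j,b_j,Q_j,e_j$ with $e_j\to0$ and $\varpi_j(1)=o(e_j)$. We may assume $Q_j\to Q$ and $(b_j-A(Q_j)e_n)/e_j\to k$, where $|k|\le1$. Let $w_j=(v_j-Q_jy-a_j)/e_j$, with $a_j$ chosen so that $w_j$ has mean zero in $B_1^+$.\smallskip

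\noindent\textbf{Step 1:} \underline{The limit.} Write $Dw_j=X_j+Z_j$, where $X_j$ is the restriction of $Dw_j$ to $\{e_j|Dw_j|\le1\}$. Since $\int\Phi(e_j|Dw_j|)\le ce_j^2$,
\[
\|X_j\|_{L^2}\le c,\qquad \int|e_jZ_j|^p+|\{Z_j\ne0\}|\le ce_j^2,\qquad \|Z_j\|_{L^1}\le ce_j .
\]
On the convex set $B_1^+$ we have $w_j=\mathcal K(Dw_j)$ for a linear integral operator $\mathcal K$ whose kernel is $O(|x-y|^{1-n})$. This operator is compact on $L^s$ for $1<s<\infty$. Along a subsequence, $X_j\rightharpoonup X$ in $L^2$ and $w_j\to w:=\mathcal KX$ in $L^1$, with $Dw=X$.

For all $\xi$ we have $|A(Q_j+\xi)-A(Q_j)-A'(Q_j)\xi|\le c\Phi(|\xi|)$. Dividing \eqref{rewritten}, with $P=Q_j$, by $e_j$ and passing to the limit, we obtain
\[
\int_{B_1^+}\big(A'(Q)Dw-k\otimes e_n\big):D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(B_1;\R^N).
\]
This is a natural boundary problem with constant positive definite coefficients. So $w$ is smooth up to the flat boundary, and for some $c_0=c_0(n,N,p)$,
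\[
|Dw|+|D^2w|\le c_0\ \text{ in }B_{1/2}^+,\qquad \big(A'(Q)Dw(0)\big)e_n=k .
\]

\noindent\textbf{Step 2:} \underline{Strong convergence.} We claim that
\begin{equation}\label{strong}
e_j^{-2}\int_{B_{1/2}^+}\Phi(e_j|w_j-w|)\to0 .
\end{equation}
If $p\le2$, then $\Phi(t)\le\min\{t^2,t^p\}$ and $w_j-w=\mathcal K(X_j-X)+\mathcal KZ_j$. The first term tends to zero in $L^2$. The fields $e_j^{1-2/p}Z_j$ are bounded in $L^p$ and live on sets of vanishing measure, so they tend to zero weakly. Hence $e_j^{1-2/p}\mathcal KZ_j\to0$ in $L^p$, and \eqref{strong} follows.

If $p>2$, then $\Phi(t)\approx t^2+t^p$. Now $w_j$ is bounded in $W^{1,2}$ and $e_j^{1-2/p}w_j$ is bounded in $W^{1,p}$. By Rellich's theorem, $w_j\to w$ in $L^2$ and $e_j^{1-2/p}w_j\to0$ in $L^p$. This again gives \eqref{strong}.\smallskip

\noindent\textbf{Step 3:} \underline{Conclusion.} Put $Q_j'=Q_j+e_jDw(0)$. By Step 1, $|Q_j'-Q_j|\le c_0e_j$ and $A(Q_j')e_n-b_j=o(e_j)$. Lemma \ref{caccioppoli} with $P=Q_j'$ and \eqref{strong} give
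\[
\limsup_{j\to\infty}\frac{E(Q_j',\tau)^2}{e_j^2}\le c\fint_{B_{2\tau}^+}\frac{|w-w(0)-Dw(0)y|^2}{\tau^2}\le c\,c_0^2\tau^2 .
\]
If $\tau$ was chosen with $c\,c_0^2\tau^2<\frac14$, this is a contradiction.
\end{proof}

Let $\alpha_0:=\frac{\log2}{2\log(1/\tau)}<1$ and $\zeta_\varpi(r):=r^{\alpha_0}+\int_0^{\sqrt r}\varpi(t)\frac{dt}t$.

\begin{proposition}\label{nondegenerate}
There is $\varepsilon_1>0$ with the following property. If $v\in\cS_1(b,\varpi)$, $|Q|=1$, $E(Q,1)\le\varepsilon_1$ and $\cD(\varpi)\le\varepsilon_1$, then there is $Q_*$ with $|Q_*|\le2$ such that, for all $0<r\le1$,
\[
\lambda(r)\le c,\qquad \fint_{B_r^+}|Dv-Q_*|\le c\,\zeta_\varpi(r).
\]
\end{proposition}
\begin{proof}
Define
\[
e_0=\frac{\varepsilon_1}{\varepsilon_0},\qquad e_{i+1}=\frac{e_i}2+\frac{\varpi(\tau^{i+1})}{\varepsilon_0},\qquad s_i=\sum_{l\ge i}e_l .
\]
Then $\varpi(\tau^i)\le\varepsilon_0e_i$ for all $i$. Since $\sum_{l>i}\varpi(\tau^l)\le\int_0^{\tau^i}\varpi(t)\frac{dt}t$, we have
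\begin{equation}\label{tails}
s_0\le c\varepsilon_1,\qquad s_{i+1}\le\frac{s_i}2+c\int_0^{\tau^i}\varpi(t)\frac{dt}t .
\end{equation}
Choose $\varepsilon_1$ so that $s_0\le\min\{\varepsilon_0,1/(2c_0)\}$. Applying Lemma \ref{decay} successively to the maps $v_{\tau^i,1}$, we obtain matrices $Q_i$, starting from $Q_0=Q$, with
\[
E(Q_i,\tau^i)\le e_i,\qquad |Q_{i+1}-Q_i|\le c_0e_i,\qquad \tfrac12\le|Q_i|\le2 .
\]
They converge to a matrix $Q_*$, and $|Q_i-Q_*|\le c_0s_i$.

Let $\tau^{i+1}<r\le\tau^i$. As $t^p\le c(1+\Phi(t))$ and $t\le c(\Phi(t)^{1/2}+\Phi(t))$, we get $\lambda(r)\le c$ and $\fint_{B_r^+}|Dv-Q_*|\le cs_i$. For $i\ge1$, iterating \eqref{tails} from the index $\lceil(i+1)/2\rceil$ gives $s_i\le c\zeta_\varpi(r)$. For $i=0$ this bound is trivial.
\end{proof}

\subsection{The gradient bound}
\begin{proposition}\label{averages}
There are $\delta_0>0$ and $c_1\ge1$ such that, if $v\in\cS_1(b,\varpi)$, $\lambda(1)\le1$ and $|b|+\cD(\varpi)\le\delta_0$, then $\lambda(r)\le c_1$ for all $0<r\le1$.
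\end{proposition}
\begin{proof}
We claim that, for suitable $\theta_0,\delta_0,c$, the hypotheses imply
\begin{equation}\label{alt}
\text{either}\quad\lambda(\theta_0)\le1\qquad\text{or}\qquad\sup_{r\le1}\lambda(r)\le c .
\end{equation}
This suffices. Indeed, in the first case $v_{\theta_0,1}$ satisfies the same hypotheses, so we can repeat the step until the second case occurs, or forever.

Let $\theta_0<\frac12$ be a small constant to be fixed, and suppose $v_j$ violates \eqref{alt} with $\delta_0=1/j$ and $c=j$. Lemma \ref{compactness} gives a limit $v\in\cS_1(0,0)$. Its even extension is $p$-harmonic in $B_1$. By \eqref{interior}, the matrix $Q=Dv(0)$ satisfies
\[
Qe_n=0,\qquad |Q|\le c,\qquad |Dv-Q|\le c\theta_0^\sigma\ \text{ in }B_{\theta_0}^+ .
\]
If $|Q|\le\frac12$ and $\theta_0$ is small, the first alternative holds for $v_j$ when $j$ is large.

If $|Q|>\frac12$, the map $(v_j)_{\theta_0,|Q|}$ has $E(Q/|Q|,1)\le c\theta_0^\sigma+o(1)$. Fix $\theta_0$ so that also $c\theta_0^\sigma<\varepsilon_1$. For large $j$, Proposition \ref{nondegenerate} then bounds $\lambda(r)$ for $r\le\theta_0$, uniformly in $j$. For $r\ge\theta_0$ we have $\lambda(r)\le\theta_0^{-n/p}$. So the second alternative holds, and both cases are contradictory.
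\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm lip}:} By homogeneity we may assume $\|h\|_{C^{0,\omega}}\le1$. Testing with $u$ minus its mean gives $\|Du\|_{L^p(\Omega)}\le c(\Omega)$. Let $v$ be as in \eqref{flattened}. Choose $R\le r_0$ with $\cD(c_\Omega\omega(R\,\cdot))\le\delta_0/2$. Then choose $\Lambda\ge1$ with $\Lambda\ge\lambda(R)$ and $\Lambda^{1-p}\le\delta_0/2$. Both choices can be made independently of $x_0$.

By \eqref{scaling} and Proposition \ref{averages}, $\lambda(r)\le c_1\Lambda$ for $r\le R$. Hence the averages of $|Du|^p$ over $\Omega\cap B_r(x_0)$ are bounded uniformly in $r$ and $x_0\in\partial\Omega$. Given $x\in\Omega$ at distance $d$ from the boundary, apply \eqref{interior} in $B_d(x)\subset\Omega\cap B_{2d}(x_0)$, where $x_0$ is a nearest boundary point. \qed

\section{Liouville theorems}\label{liouville}
Throughout this section $s:=p-2$ and $K_n:=\frac{2n-1}{n+1}$.

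\subsection{Algebraic lemmas}
Let $U$ be $p$-harmonic. On the set $\{DU\ne0\}$ put
\[
q=|DU|,\qquad \Theta=DU/q,\qquad H=D^2U,\qquad z=\nabla q .
\]
The definition of $z$ and the system read
\begin{equation}\label{relations}
z_j=\sum_i\Theta_i\cdot H_{ij},\qquad \Delta U=-s\,\Theta z .
\end{equation}
In particular $|\Theta z|\le|z|\le|H|$. Let $Y=\phi DU$, where $\phi$ is a positive multiple of $q^\gamma$. Then $\partial_jY_i=\phi(H_{ij}+\gamma\Theta_iz_j)$, so $|DY|\le(1+|\gamma|)\phi|H|$ and
\begin{equation}\label{formulas}
\begin{aligned}
\cT(Y)&=\phi^2\big(|H|^2+2\gamma|z|^2+\gamma^2|\Theta z|^2\big),\\
\cC(Y)&=\phi^2\gamma^2\big(|z|^2-|\Theta z|^2\big),\qquad \dv Y=\phi(\gamma-s)\Theta z .
\end{aligned}
\end{equation}

\begin{lemma}\label{pointwise}
Let $n\ge3$. There is $\varepsilon=\varepsilon(n,p)>0$ such that on $\{DU\ne0\}$:
\begin{enumerate}[(i)]
\item if \eqref{N} holds, then $S=A(DU)$ satisfies $\cT(S)-\vartheta_n\cC(S)\ge\varepsilon|DS|^2$;
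\item if \eqref{D} holds, then $|H|^2-K_n|\Delta U|^2\ge\varepsilon|H|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear where $z=0$, so assume $z\ne0$.

(i) Put $\kappa=|\Theta z|^2/|z|^2\in[0,1]$. By \eqref{relations} and the symmetry of $H$,
\[
|z|^2=\sum_{i,j}H_{ij}\cdot\tfrac12(\Theta_iz_j+\Theta_jz_i)\le|H|\,|z|\sqrt{\tfrac{1+\kappa}2},
\]
that is, $|H|^2\ge\frac{2}{1+\kappa}|z|^2$. In view of \eqref{formulas} with $\gamma=s$, it suffices to show that
\[
m(\kappa):=\frac2{1+\kappa}+2s+s^2\kappa-\vartheta_ns^2(1-\kappa)>0\qquad\text{on }[0,1].
\]
Indeed, we then have $\cT(S)-\vartheta_n\cC(S)\ge\varepsilon'q^{2s}|H|^2$ with $\varepsilon'=\min\{1,\frac12\min m\}$.

The case $s=0$ is trivial. If $s>0$, the inequality $\frac2{1+\kappa}\ge2(1-\kappa)$ gives
\[
m(\kappa)\ge(1-\kappa)(2+2s-\vartheta_ns^2)+\kappa(2s+s^2),
\]
and $2+2s-\vartheta_ns^2>0$ is the upper bound in \eqref{N}. If $s<0$, then
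\begin{align*}
m(\kappa)&=\frac2{1+\kappa}+(1+\vartheta_n)s^2(1+\kappa)-2|s|-(1+2\vartheta_n)s^2\\
&\ge|s|\Big(2\sqrt{2+2\vartheta_n}-2-(1+2\vartheta_n)|s|\Big).
\end{align*}
This is positive by the lower bound in \eqref{N}.

(ii) Condition \eqref{D} describes an interval of values of $s$ which contains $0$ but not $n$, so $s<n$. Let $H^\circ_{ij}=H_{ij}-\frac1n\delta_{ij}\Delta U$ and $z^\circ_j=\sum_i\Theta_i\cdot H^\circ_{ij}$. By \eqref{relations}, $z^\circ=(I+\frac sn\Theta^T\Theta)z$. Each eigenvalue $g$ of $\Theta^T\Theta$ lies in $[0,1]$, and
\[
1+\tfrac sng-(1+\tfrac sn)\sqrt g=(1-\sqrt g)(1-\tfrac sn\sqrt g)\ge0 .
\]
Thus $|z^\circ|\ge(1+\frac sn)|\Theta z|$. A traceless symmetric matrix has operator norm at most $\sqrt{(n-1)/n}$ times its Frobenius norm, so $|z^\circ|^2\le\frac{n-1}n|H^\circ|^2$. Therefore
\[
|H|^2=|H^\circ|^2+\frac{s^2}n|\Theta z|^2\ge\Big(\frac{(n+s)^2}{n(n-1)}+\frac{s^2}n\Big)|\Theta z|^2=\Big(1+\frac{(p-1)^2}{n-1}\Big)|\Theta z|^2 .
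\]
Since $|\Delta U|^2=s^2|\Theta z|^2$, the claim follows from \eqref{D}.
\end{proof}

\subsection{Weighted inequalities}
We write $x=r\theta$ with $r=e^t$ and $\theta\in\mathbb S=\mathbb S^{n-1}$, and we put $\rho=r^{2-n}$. Then $\rho\,dx=r^2\,dt\,d\theta$. Part (ii) of the next lemma is Koshelev's inequality \cite{K}; its proof is included because it is short.

\begin{lemma}\label{weighted}
Let $n\ge3$, and let $S\in W^{1,2}(\R^n;\R^{N\times n})$ and $w\in W^{2,2}(\R^n;\R^N)$ have compact support in $\R^n\setminus\{0\}$.
\begin{enumerate}[(i)]
\item If $\dv S=0$, then $\int\rho\,\cT(S)\le\vartheta_n\int\rho\,\cC(S)$.
\item $\int\rho|D^2w|^2\le K_n\int\rho|\Delta w|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $N=1$ and, after mollifying, that $S$ and $w$ are smooth. Let $(\psi_k)$ be an orthonormal basis of spherical harmonics, with $-\Delta_{\mathbb S}\psi_k=\lambda_k\psi_k$, and put $\mu_k=\lambda_k-(n-1)$. Then $\mu_k<0$ for degree $0$, $\mu_k=0$ for degree $1$, and $\mu_k\ge n+1$ otherwise.

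For $f\in C_c^\infty(\R)$ let $L_kf=\mu_kf-nf'-f''$. Since $\int fL_kf=\int(\mu_kf^2+f'^2)$, we have
\begin{equation}\label{1d}
\mu_k^2\int f^2\le\int(L_kf)^2\qquad\text{if }\mu_k>0 .
\end{equation}

(i) Write $S=f\theta+X$, where $X$ is tangent to $\mathbb S$. As $\dv S=0$, we have $\cT(S)=\sum_{i,j}\partial_i\partial_j(S_iS_j)$. Hence
\begin{equation}\label{T identity}
\int\rho\,\cT(S)=\int D^2\rho:S\otimes S=(n-2)\iint\big((n-1)f^2-|X|^2\big)\,d\theta\,dt .
\end{equation}
In these coordinates the divergence condition, and the mixed radial-tangential part of the curl, give
\begin{equation}\label{polar}
f_t+(n-1)f+\dv_{\mathbb S}X=0,\qquad r^2\cC(S)\ge|\nabla_{\mathbb S}f-X_t-X|^2 .
\end{equation}
Let $f_k(t)=\int_{\mathbb S}f\psi_k$. The first relation shows that
\[
\int_{\mathbb S}X\cdot\nabla_{\mathbb S}\psi_k=f_k'+(n-1)f_k,\qquad
\int_{\mathbb S}(\nabla_{\mathbb S}f-X_t-X)\cdot\nabla_{\mathbb S}\psi_k=L_kf_k .
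\]
For degree $0$, the first identity and the compact support force $f_k=0$. For the other degrees, the fields $\lambda_k^{-1/2}\nabla_{\mathbb S}\psi_k$ are orthonormal. By Bessel's inequality,
\[
\iint|X|^2\ge\sum_{\lambda_k>0}\frac{(n-1)^2}{\lambda_k}\int f_k^2,\qquad
\int\rho\,\cC(S)\ge\sum_{\mu_k>0}\frac{\mu_k^2}{\lambda_k}\int f_k^2,
\]
where we used \eqref{1d} in the second inequality. Inserting these in \eqref{T identity}, we obtain
\[
\int\rho\,\cT(S)\le(n-1)(n-2)\sum_{\mu_k>0}\frac{\mu_k}{\lambda_k}\int f_k^2\le\frac{(n-1)(n-2)}{n+1}\int\rho\,\cC(S).
\]

(ii) Write $w=r\sum_kf_k(t)\psi_k$, so that $r\Delta w=-\sum_k(L_kf_k)\psi_k$. We have $|D^2w|^2-|\Delta w|^2=\dv(\frac12\nabla|\nabla w|^2-\Delta w\nabla w)$, and $\rho$ is harmonic on the support of $w$. Therefore
\begin{align*}
\int\rho\big(|D^2w|^2-|\Delta w|^2\big)&=\int\Delta w\,\nabla w\cdot\nabla\rho=(n-2)\sum_k\int(f_k+f_k')L_kf_k\\
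&=(n-2)\sum_k\int\big(\mu_kf_k^2-(n-1)f_k'^2\big).
\end{align*}
By \eqref{1d} this is at most $\frac{n-2}{n+1}\int\rho|\Delta w|^2$.
\end{proof}

\subsection{Proof of the Liouville theorems}
\textbf{Proof of Theorem \ref{thm liouville}:} If $b=0$ in case (i), or $M=0$ in case (ii), even or odd reflection gives a Lipschitz $p$-harmonic map on $\R^n$, which is affine.

Suppose $n=2$. Then $A(DU)$ is divergence free, so there is a Lipschitz map $V$ with $\partial_1V=A(DU)e_2$ and $\partial_2V=-A(DU)e_1$. With $p'=p/(p-1)$ we have $|DV|^{p'-2}DV=(\partial_2U,-\partial_1U)$, so $V$ is $p'$-harmonic. The boundary condition says that $\partial_1V(x_1,0)=b$. By Theorem \ref{thm gwz}(i), $V$ is affine, and so is $U$.

We may therefore assume that $n\ge3$ and that
\[
q_0:=|b|^{1/(p-1)}\ \text{ in case (i)},\qquad q_0:=|M|\ \text{ in case (ii)}
\]
is positive. Constants may now depend on $\|DU\|_{L^\infty}$.\smallskip

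\noindent\textbf{Step 1:} \underline{Difference quotients.} Let $W=q^{s/2}DU$ if $p\ge2$, and $W=DU$ if $p<2$. We claim that $W\in W^{1,2}(B_R^+)$ for every $R$.

Let $e$ be a tangential unit vector and $\tau_\ell f=f(\cdot+\ell e)-f$. Put $w_\ell=\tau_\ell U$ in case (i) and $w_\ell=\tau_\ell U-\ell Me$ in case (ii). Then $|w_\ell|\le c|\ell|$, and $\eta^2w_\ell$ is an admissible test function for any $\eta\in C_c^\infty(\R^n)$. By monotonicity,
\[
\int\eta^2|\tau_\ell W|^2\le c\int\eta^2\,\tau_\ell A(DU):\tau_\ell DU=-c\int\tau_\ell A(DU):(w_\ell\otimes\nabla\eta^2).
\]
If $p\ge2$, use $|\tau_\ell A(DU)|\le c|\tau_\ell W|$. If $p<2$, write $\tau_\ell A(DU)=\partial_e\int_0^\ell A(DU)(\cdot+te)\,dt$ and integrate by parts. In both cases the right side is at most $c_\eta|\ell|\,\|\eta\tau_\ell W\|_{L^2}+c_\eta\ell^2$. Thus the tangential derivatives $D'W$ belong to $L^2(B_R^+)$.

The same argument in the interior, for all directions, gives $W\in W^{1,2}_{\rm loc}(\R^n_+)$. On $\{DU\ne0\}$ the system \eqref{relations} can be solved for $\partial_{nn}U$, because the coefficient $I+s\,\Theta_n\otimes\Theta_n$ is bounded below by $\min\{1,p-1\}I$. This gives $|DW|\le c|D'W|$ on that set. On $\{DU=0\}$ we have $DW=0$ almost everywhere. The claim follows.

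Since $DU$ is bounded and is a continuous function of $W$, it follows that $DU(\cdot,x_n)$ converges in $L^2_{\rm loc}$ to some $\xi_0$ as $x_n\to0$. The boundary conditions give $A(\xi_0)e_n=b$ in case (i), and $\xi_0e_i=Me_i$ for $i<n$ in case (ii). In both cases $|\xi_0|\ge q_0$ almost everywhere.\smallskip

\noindent\textbf{Step 2:} \underline{Reflection.} Set
\[
Y=A(DU),\quad P=b\otimes e_n\ \text{ in case (i)},\qquad Y=DU,\quad P=(M\,|\,0)\ \text{ in case (ii)}.
\]
Extend $Y-P$ to a field $\widetilde Y$ on $\R^n$ as follows. In case (i) the tangential columns are extended evenly and the normal column oddly. In case (ii) the parities are reversed. The columns extended oddly have zero trace. Moreover $\cT$, $\cC$, $|\dv|^2$ and $|D\cdot|^2$ take equal values at reflected points.

We claim that $\widetilde Y\in W^{1,2}_{\rm loc}(\R^n)$. In case (i) with $p\ge2$, and in case (ii) with $p\le2$, the field $Y$ is a Lipschitz function of $W$, and Step 1 suffices. In the other two cases, put for $0<\delta<q_0$
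\[
Y_\delta=\max\{q,\delta\}^sDU\ \text{ in case (i)},\qquad Y_\delta=\min\{1,q/\delta\}^{s/2}DU\ \text{ in case (ii)}.
\]
This is a Lipschitz function of $W$. It has the same boundary values as $Y$, because $|\xi_0|\ge q_0$. So its extension $\widetilde Y_\delta$ lies in $W^{1,2}_{\rm loc}(\R^n)$. The extensions are uniformly bounded and converge to $\widetilde Y$ as $\delta\to0$.

With $\varepsilon>0$ independent of $\delta$, we have almost everywhere
\begin{equation}\label{unweighted}
\cT(Y_\delta)-|\dv Y_\delta|^2\ge\varepsilon|DY_\delta|^2 .
\end{equation}
On $\{q\ge\delta\}$ this follows from Lemma \ref{pointwise}, and on $\{q=0\}$ both sides vanish. On $\{0<q<\delta\}$ we use \eqref{formulas}. In case (i) we have $\gamma=0$ and $-1<s<0$, and the left side is at least $(1-s^2)\phi^2|H|^2$. In case (ii) we have $\gamma=s/2>0$, and it equals $\phi^2(|H|^2+s|z|^2)$.

For any compactly supported $W^{1,2}$ field, $\cT-|\dv|^2$ integrates to zero. Applying this to $\eta\widetilde Y_\delta$ and using \eqref{unweighted}, we get $\|\eta D\widetilde Y_\delta\|_{L^2}\le c\|\nabla\eta\|_{L^2}$ uniformly in $\delta$. The claim follows.

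In particular $D\widetilde Y=0$ almost everywhere on $\{DU=0\}$ and on its reflection. Hence the inequalities of Lemma \ref{pointwise} hold for $\widetilde Y$ almost everywhere in $\R^n$.\smallskip

\noindent\textbf{Step 3:} \underline{Conclusion.} Fix $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $\chi(t)=\chi_0(t/L)$ with $L\ge1$. We construct a field $Y_L$, to which Lemma \ref{weighted} applies, such that
\begin{equation}\label{cutoff}
\int\rho\,|DY_L-\chi D\widetilde Y|^2\le c\int(\chi'^2+\chi''^2)\,dt\le\frac cL .
\end{equation}

In case (ii), $\widetilde Y=Dw$, where $w$ is the odd extension of $U-Mx'$. Since $|w|\le cr$ and $|Dw|\le c$, the field $Y_L=D(\chi w)$ satisfies \eqref{cutoff}.

In case (i), $\widetilde Y$ is divergence free in $\R^n$. Working row by row, write $\widetilde Y=f\theta+X$ as before. Then $f(t,\cdot)$ has mean zero on $\mathbb S$, so we can define the tangential field $Z=-\nabla_{\mathbb S}\Delta_{\mathbb S}^{-1}f$. Put
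\[
Y_L=\chi\widetilde Y+\chi'Z .
\]
Then $r\dv Y_L=\chi'(f+\dv_{\mathbb S}Z)=0$. By the first relation in \eqref{polar} and the boundedness of $\widetilde Y$, we have for almost every $t$
\[
\|Z\|_{W^{1,2}(\mathbb S)}+\|Z_t\|_{L^2(\mathbb S)}\le c\|f\|_{L^2(\mathbb S)}+c\|f_t\|_{W^{-1,2}(\mathbb S)}\le c .
\]
This gives \eqref{cutoff}.

Let $\mathcal Q$ be the quadratic form in first derivatives given by $\cT-\vartheta_n\cC$ in case (i), and by $|D\cdot|^2-K_n|\dv|^2$ in case (ii). Lemma \ref{weighted} gives $\int\rho\,\mathcal Q(DY_L)\le0$, while $\mathcal Q(D\widetilde Y)\ge\varepsilon|D\widetilde Y|^2$ almost everywhere. Expanding $\mathcal Q(DY_L)$ around $\chi D\widetilde Y$ and using Young's inequality, we find
\[
\int\rho\,\chi^2|D\widetilde Y|^2\le c\int\rho\,|DY_L-\chi D\widetilde Y|^2\le\frac cL .
\]
Letting $L\to\infty$ shows that $Y$ is constant. Hence $U$ is affine. \qed

\section{Continuity of the gradient}\label{continuity}
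\subsection{An alternative}
\begin{proposition}\label{alternative}
Assume \eqref{N}. There are $\theta_1,\delta_1\in(0,1)$ and $c_2\ge1$ with the following property. If $v\in\cS_1(b,\varpi)$, $\sup_{r\le1}\lambda(r)\le1$ and $\cD(\varpi)\le\delta_1$, then at least one of the following holds.
\begin{enumerate}[(a)]
\item $\lambda(r)\le\frac12$ for all $r\le\theta_1$.
\item There is $Q_*$ with $|Q_*|\le2$ and $\fint_{B_r^+}|Dv-Q_*|\le c_2\zeta_\varpi(r)$ for all $r\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $v_j\in\cS_1(b_j,\varpi_j)$ is a counterexample for $\theta_1=\delta_1=1/j$ and $c_2=j$. By \eqref{b bound} we may assume $b_j\to b$. The maps $\hat v_j(y)=jv_j(y/j)$ are defined on $B_j^+$. By Lemma \ref{compactness} and a diagonal argument, $D\hat v_j\to DU$ in $L^p(B_R^+)$ for every $R$, where
\[
U\in\cS_R(b,0)\quad\text{and}\quad\fint_{B_R^+}|DU|^p\le1\qquad\text{for all }R .
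\]
The averages of $|DU|^p$ over sufficiently large half-balls centred at any other boundary point are then at most $2^n$. Apply Proposition \ref{averages} to these half-balls, with a fixed large $\Lambda$ in \eqref{scaling}, and then apply \eqref{interior}. This shows that $DU$ is bounded. By Theorem \ref{thm liouville}(i), $DU$ is a constant matrix $Q$, with $|Q|\le1$ and $A(Q)e_n=b$.

If $Q=0$, then $b=0$. For large $j$, Proposition \ref{averages} applies to $2c_1\hat v_j$ on $B_1^+$. It gives (a) for $v_j$.

If $Q\ne0$, then for large $j$ Proposition \ref{nondegenerate} applies to $\hat v_j/|Q|$ with the slope $Q/|Q|$. Scaling back, we obtain $|Q_*|\le2$ and
\[
\fint_{B_r^+}|Dv_j-Q_*|\le c(Q)\,j^{\alpha_0}\zeta_{\varpi_j}(r)\qquad\text{for }r\le1/j .
\]
For $r\ge1/j$ the left side is at most $3\le3j^{\alpha_0}r^{\alpha_0}$. Since $\alpha_0<1$, (b) holds for large $j$. Both cases are contradictory.
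\end{proof}

\subsection{Proofs of the continuity theorems}
\textbf{Proof of Theorem \ref{thm main}:} We may assume $\|h\|_{C^{0,\omega}}\le1$. Constants now also depend on $\Omega$ and $\omega$, but not on the boundary point $x_0$.\smallskip

\noindent\textbf{Step 1:} \underline{Boundary points.} Let $v$ be as in \eqref{flattened}. By Theorem \ref{thm lip}, $|Dv|\le\Lambda_0$ for some constant $\Lambda_0\ge1$. Put $\Lambda_k=2^{-k}\Lambda_0$. Choose radii $R_0\le r_0$ and $R_{k+1}\le\theta_1R_k$ so small that
\[
\varpi_k:=\max\{1,\Lambda_k^{1-p}\}\,c_\Omega\,\omega(R_k\,\cdot)
\]
satisfies $\cD(\varpi_k)\le\min\{\delta_1,\frac12\}$. If $\omega(r)=r^\beta$, we take $R_k=\theta_2^kR_0$ with $\theta_2=\min\{\theta_1,2^{(1-p)/\beta}\}$. In that case $\varpi_k(t)\le t^\beta$ for all $k$.

Apply Proposition \ref{alternative} to $v_{R_k,\Lambda_k}$ for $k=0,1,\dots$, for as long as (a) holds. If it always holds, put $k_0=\infty$ and $Q=0$. Otherwise let $k_0$ be the first index at which it fails, and put $Q=\Lambda_{k_0}Q_*$ with $Q_*$ from (b). Distinguishing the cases $k_0\ge j$ and $k_0<j$, we obtain
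\[
\fint_{B_r^+}|Dv-Q|\le3\Lambda_j+c_2\max_{k<j}\Lambda_k\,\zeta_{\varpi_k}(r/R_k)\qquad\text{for all }j\ge1,\ r\le R_j .
\]
The right side does not depend on $x_0$. It tends to zero if we let first $r\to0$ and then $j\to\infty$.

If $\omega(r)=r^\beta$, there is $\alpha_1=\alpha_1(n,N,p,\beta)>0$ with $\zeta_{\varpi_k}(t)\le ct^{\alpha_1}$ and $\Lambda_k\le cR_k^{\alpha_1}$. Choosing $j$ with $R_{j+1}<r\le R_j$ then bounds the right side by $cr^{\alpha_1}$.

Return now to the original variables, in which $Du=Dv\,G$. We have found bounded matrices $Q(x_0)$ and a nondecreasing function $\zeta$ with $\zeta(0+)=0$ such that
\begin{equation}\label{boundary average}
\fint_{\Omega\cap B_r(x_0)}|Du-Q(x_0)|\le\zeta(r)\qquad\text{for all }x_0\in\partial\Omega,\ r>0 .
\end{equation}
In case (b) of the theorem we may take $\zeta(r)=cr^{\alpha_1}$. Comparing averages over overlapping balls gives
\begin{equation}\label{Q modulus}
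|Q(x_0)-Q(y_0)|\le c\,\zeta(2|x_0-y_0|)\qquad\text{for }x_0,y_0\in\partial\Omega .
\end{equation}

\noindent\textbf{Step 2:} \underline{Interior points.} Let $x\in\Omega$ be at distance $d$ from the boundary, and let $x_0$ be a nearest boundary point. For $0<t\le\frac12$, compare $Du(x)$ with the average of $Du$ over $B_{td}(x)$. By \eqref{interior}, Theorem \ref{thm lip} and \eqref{boundary average},
\[
|Du(x)-Q(x_0)|\le ct^\sigma+ct^{-n}\zeta(2d).
\]
Optimizing in $t$ gives
\begin{equation}\label{near boundary}
|Du(x)-Q(x_0)|\le c\,\zeta(2d)^{\sigma/(n+\sigma)} .
\end{equation}
Now let $y\in\Omega$ with $|x-y|\le\frac1{16}$. If $|x-y|^{1/2}\le d$, then \eqref{interior} gives $|Du(x)-Du(y)|\le c|x-y|^{\sigma/2}$. Otherwise $x$ and $y$ are both within $2|x-y|^{1/2}$ of the boundary, and \eqref{Q modulus} and \eqref{near boundary} give
\[
|Du(x)-Du(y)|\le c\,\zeta\big(c|x-y|^{1/2}\big)^{\sigma/(n+\sigma)} .
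\]
So $Du$ is uniformly continuous in $\Omega$, with a H\"older modulus if $\omega(r)=r^\beta$. This proves (a) and (b). \qed\medskip

\noindent\textbf{Proof of Theorem \ref{thm dir}:} Under \eqref{D}, Theorem \ref{thm liouville}(ii) is, up to an additive constant, the hypothesis of Theorem \ref{thm gwz}(ii). \qed

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, Regularity for minimizers of non-quadratic functionals: the case $1<p<2$, \emph{J. Math. Anal. Appl.} 140 (1989), 115--135.
\bibitem{BCDM} A. Kh. Balci, A. Cianchi, L. Diening and V. Maz'ya, A pointwise differential inequality and second-order regularity for nonlinear elliptic systems, \emph{Math. Ann.} 383 (2022), 1775--1824.
\bibitem{B} V. B\"ogelein, Global gradient bounds for the parabolic $p$-Laplacian system, \emph{Proc. Lond. Math. Soc.} 111 (2015), 633--680.
\bibitem{CM1} A. Cianchi and V. Maz'ya, Global boundedness of the gradient for a class of nonlinear elliptic systems, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 129--177.
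\bibitem{CM2} A. Cianchi and V. Maz'ya, Optimal second-order regularity for the $p$-Laplace system, \emph{J. Math. Pures Appl.} 132 (2019), 41--78.
\bibitem{C} H. O. Cordes, \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen, \emph{Math. Ann.} 131 (1956), 278--312.
\bibitem{CoM} O. Costin and V. Maz'ya, Sharp Hardy-Leray inequality for axisymmetric divergence-free fields, \emph{Calc. Var. Partial Differential Equations} 32 (2008), 523--532.
\bibitem{E} L. C. Evans, Quasiconvexity and partial regularity in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 95 (1986), 227--252.
\bibitem{F} M. Foss, Global regularity for almost minimizers of nonconvex variational problems, \emph{Ann. Mat. Pura Appl.} 187 (2008), 263--321.
\bibitem{GWZ} T. Guan, L. Wang and C. Zhou, Boundary $C^{1,\alpha}$ regularity of the $p$-Laplace system, arXiv:2612.23646.
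\bibitem{H} C. Hamburger, Regularity of differential forms minimizing degenerate elliptic functionals, \emph{J. Reine Angew. Math.} 431 (1992), 7--64.
\bibitem{K} A. Koshelev, \emph{Regularity Problem for Quasilinear Elliptic and Parabolic Systems}, Lecture Notes in Math. 1614, Springer, 1995.
\bibitem{KM} T. Kuusi and G. Mingione, A nonlinear Stein theorem, \emph{Calc. Var. Partial Differential Equations} 51 (2014), 45--86.
\bibitem{L} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{MS} A. Mallick and S. Sil, Continuity estimates for variable growth variational problems in the Heisenberg group, arXiv preprint, 2025.
\bibitem{S} M. Strunk, Boundary regularity for parabolic systems with nonstandard $(p,q)$-growth conditions in smooth convex domains, arXiv:2601.16546.
\bibitem{T} P. Tolksdorf, Everywhere-regularity for some quasilinear systems with a lack of ellipticity, \emph{Ann. Mat. Pura Appl.} 134 (1983), 241--266.
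\bibitem{U} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, \emph{Acta Math.} 138 (1977), 219--240.
\end{thebibliography}
\end{document}
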